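\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\P{{\mathbb P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\neu}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{\Large Phase Transition and Metastability\\ in a Sparse Social Network at Fixed Polarization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Galves--Laxa model of a social network when each actor listens only to its neighbors in a graph and the polarization coefficient $\beta$ stays fixed. We consider $d$-regular graphs on $N$ vertices with strong spectral expansion, such as random regular graphs of large fixed degree, and prove a phase transition at $\beta d=1$. At or below this value the network is neutral. Above it, the invariant measure concentrates on two opposite consensus profiles, and the time needed to pass from one to the other is exponentially large in $N$ and asymptotically exponentially distributed. The proof determines the long time behavior of the mean-field equation of the model, by means of two Lyapunov functions. We also show that, when $\beta$ diverges, consensus is reached on every connected graph.
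\end{abstract}

\section{Introduction}

A user of a social network reads a limited number of other users, however large the network is. Even so, large networks seem able to settle on a common position, hold it for a long time and then drop it without warning. Motivated by abrupt changes of voting intention in Brazil, \cite{GL} proposed a stochastic model for this behavior. They proved that it builds a metastable consensus when everybody listens to everybody, the population is fixed and the polarization tends to infinity.

This leaves a basic question open. Does the consensus survive at a fixed polarization, in a large population where each actor has a bounded number of contacts, and if so, how much polarization is needed?

To answer it, we place the model on a graph.
\begin{enumerate}
\item Each vertex is an actor, who carries an integer called its social pressure.
\item An actor with pressure $k$ expresses the opinion $+1$ at rate $e^{\beta k}$ and the opinion $-1$ at rate $e^{-\beta k}$, where $\beta$ is the polarization coefficient.
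\item The opinion is added to the pressure of each neighbor of the speaker, and the pressure of the speaker returns to $0$.
\end{enumerate}

This is a system of point processes with memory of variable length, of the kind introduced for spiking neurons by \cite{GLo} and \cite{DGLP}. It is not reversible, the reset destroys the natural monotonicity, and the rates are unbounded.

As far as we know, the model has been studied only on the complete graph. \cite{PL} extend the results of \cite{GL} to several opinions, again for fixed $N$ and diverging $\beta$. \cite{LL} take interactions of size $h/N$ and prove convergence to a nonlinear equation on bounded time intervals. For a class of bounded rates they find a phase transition in the set of invariant laws of that equation. For the exponential rates of the original model, they observe a transition at $h=1$ in simulations and leave its proof open. Among neuronal models, the closest result is that of \cite{LM}. They prove metastability at fixed parameters on the complete graph, for a saturating rate and sufficiently strong interaction. Convergence to equilibrium for a related mean-field equation with a single type of spike is due to \cite{FL}. For processes with finitely many states per vertex, \cite{SK} and \cite{Kel} show that expansion justifies a mean-field approximation on bounded time intervals.

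Our results concern $d$-regular graphs whose nontrivial eigenvalues are small compared with $d$. The degree may stay bounded as $N$ grows. Theorem \ref{thm:phase} locates the phase transition at $\beta d=1$ and identifies the distribution of the pressures on both sides. Theorem \ref{thm:fast} describes how consensus forms above the threshold. An arbitrarily small fixed bias produces it in bounded time, and no initial division into two camps can last. Theorem \ref{thm:meta} proves metastability, in the pathwise sense of \cite{CGOV}, for every $\beta d>1$. The three theorems are new for the complete graph too. Finally, Theorem \ref{thm:any} shows that the fast consensus found by Galves and Laxa for diverging $\beta$ takes place on every connected graph.

The proofs rest on three observations. First, in the mean-field equation the strength of the weaker camp decays exponentially, even if the two camps keep exchanging roles. Second, once a single camp is left, entropy plus a multiple of the logarithm of the drift decreases along the flow. Together these facts give the long time behavior of the equation (Theorem \ref{thm:limit}). Third, an actor forgets its initial pressure when it first speaks, so that changing the initial list has a small and explicit cost in probability. This replaces the contraction estimates normally used to prove loss of memory in a metastable state.

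Sections \ref{sec:model} and \ref{sec:any} state the results. Section \ref{sec:aux} contains estimates on the finite system. Section \ref{sec:limit} studies the limit equation and Section \ref{sec:comparison} compares it with the network. Sections \ref{sec:proof12}, \ref{sec:proof3} and \ref{sec:proof4} prove the main theorems.

\section{Definitions, notation and main results}\label{sec:model}

Let $G$ be a simple graph on the set of actors $\A=\{1,\ldots,N\}$. A list of social pressures is an element $u$ of $\mathbb{Z}^{\A}$. For $a\in\A$ and $o\in\{-1,+1\}$, put
$$
\pi^{a,o}(u)(a'):=\begin{cases}0,&\text{if } a'=a,\\ u(a')+o,&\text{if $a'$ is a neighbor of $a$},\\ u(a'),&\text{otherwise.}\end{cases}
$$
For $\beta>0$, let $(U^u_t)_{t\ge0}$ be the Markov jump process that starts from $u$ and has generator
$$
\mathcal{G}f(u):=\sum_{a\in\A}\sum_{o=\pm1}e^{\beta o u(a)}\left[f(\pi^{a,o}(u))-f(u)\right].
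$$
The hitting time of a set $D$ of lists is $R^u(D):=\inf\{t\ge0:U^u_t\in D\}$.

Except in Sections \ref{sec:any} and \ref{sec:proof4}, the graph is $d$-regular and
$$
h:=\beta d
$$
is fixed. The process does not explode and has a unique invariant probability measure $\mu$ (Lemma \ref{lem:count}).

Let $P$ be the adjacency matrix divided by $d$. We call $G$ an \emph{$\eps$-expander} if all the eigenvalues of $P$ on the orthogonal complement of the constants lie in $[-\eps,\eps]$. The complete graph is a $1/(N-1)$-expander. For fixed $d\geq 3$, a uniformly random $d$-regular graph is a $3/\sqrt d$-expander with probability tending to $1$ as $N\to\infty$ \citep{Fri}. The theorems below therefore apply to such graphs for every large enough fixed $d$. Since $N/d=\operatorname{tr}P^2\le1+N\eps^2$ and $d\le N-1$, an $\eps$-expander has
\begin{equation}\label{eq:Nlarge}
N\ge1/\eps .
\end{equation}

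The next opinion of an actor with pressure $k$, if expressed now, has mean $\tanh(\beta k)$. We define the empirical law and the mean intention of a list by
$$
L(u):=\frac1N\sum_{a\in\A}\delta_{\beta u(a)},\qquad m(u):=\frac1N\sum_{a\in\A}\tanh(\beta u(a)).
$$
The set of \emph{neutral lists} is
$$
\neu_\delta:=\Big\{u:\frac1N\sum_{a\in\A}|\tanh(\beta u(a))|\le\delta\Big\}.
$$

For $h>1$ there is exactly one $\kappa>0$ such that the probability density $g$ on $(0,\infty)$ proportional to $e^{-\kappa\sinh y}$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\int_0^\infty\sinh(y)\,g(y)\,dy=\frac1h .
\end{equation}
Moreover $\int\tanh(y) g(y)dy>1-1/h$ (Lemma \ref{lem:g}). We also write $g$ for the law with this density. The sets of \emph{consensus lists} are
$$
\C^+_\delta:=\Big\{u:\sup_{y\in\R}\big|L(u)((-\infty,y])-g((-\infty,y])\big|\le\delta\Big\},\qquad \C^-_\delta:=-\C^+_\delta,\qquad \C_\delta:=\C^+_\delta\cup\C^-_\delta .
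$$
If $u\in\C^+_\delta$, then all but at most $\delta N$ actors have strictly positive pressure, and $m(u)\ge1-1/h-2\delta$.

\begin{theorem}\label{thm:phase}
For any $h>0$ and $\delta>0$ there are $\eps,c,T>0$ such that the following holds on every $\eps$-expander.
\begin{enumerate}
\item If $h\le1$, then $\P(U^u_t\in\neu_\delta)\ge1-e^{-cN}$ for every list $u$ and every $t\ge T$. In particular $\mu(\neu_\delta)\ge1-e^{-cN}$.
\item If $h>1$, then $\mu(\C^+_\delta)=\mu(\C^-_\delta)\ge\frac12-e^{-cN}$.
\end{enumerate}
\end{theorem}

For $h>1$ put
$$
b_*:=\frac12\Big(1-\frac1h\Big),\qquad\delta_*:=\frac{b_*}{16h}.
$$
For $0<b\le b_*$, let $\B_b$ be the set of compactly supported laws $\nu$ on $\R$ such that
$$
\int\tanh\,d\nu\ge b\qquad\text{and}\qquad\nu\big((-\infty,-b/16)\big)\le\frac{b}{16h}.
$$
A list $u$ is \emph{$b$-biased} if $L(u)\in\B_b$. Every list in $\C^+_\delta$ is $b$-biased when $\delta\le b/(16h)$. So is every list in which all but $bN/(16h)$ actors satisfy $\beta u(a)\ge2b$, because $\tanh(2b)\ge 3b/2$.

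\begin{theorem}\label{thm:fast}
For any $h>1$, $\delta>0$ and $b\in(0,b_*]$ there are $\eps,c,T>0$ such that the following holds on every $\eps$-expander.
\begin{enumerate}
\item If $u$ is $b$-biased then, with probability at least $1-e^{-cN}$,
$$
m(U^u_t)>0\ \text{ for all } t\in[0,e^{cN}]\qquad\text{and}\qquad U^u_t\in\C^+_\delta\ \text{ for all } t\in[T,e^{cN}].
$$
\item For every list $u$, $\ \P\big(R^u(\C_\delta\cup\neu_\delta)>T\big)\le e^{-cN}$.
\item For every list $u$, $\ \E[R^u(\C_\delta)]\le e^{\delta N}$.
\end{enumerate}
\end{theorem}

In the next theorem the exponents do not depend on $\delta$. For small $\delta$, the lifetime of a consensus is thus exponentially larger than the bound of Part 3 on its formation time.

\begin{theorem}\label{thm:meta}
For any $h>1$ there are $c,C>0$ with the following property. For any $\delta\in(0,\delta_*]$ there is $\eps>0$ such that, on every $\eps$-expander and for every $u\in\C^+_\delta$, the reversal time $R:=R^u(\C^-_\delta)$ satisfies
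$$
e^{cN}\le\E[R]\le e^{CN}\qquad\text{and}\qquad\sup_{t\ge0}\Big|\P\Big(\frac{R}{\E[R]}>t\Big)-e^{-t}\Big|\le e^{-cN}.
$$
\end{theorem}

\section{The social network on an arbitrary graph}\label{sec:any}

Without expansion, one might expect two weakly linked communities to keep opposite opinions, all the more so when the polarization is high. This does not happen. Let $\C$ be the set of non-null lists whose entries are all nonnegative or all nonpositive. These are the consensus lists of \cite{GL}. Any jump from the null list $\vec0$ leads to $\C$, so $\vec0$ is visited at most once before $\C$ is reached.

\begin{theorem}\label{thm:any}
Let $G$ be any connected graph with $N\ge2$ vertices. For every list $u$ and every $\delta>0$,
$$
\P\Big(\int_0^{R^u(\C)}\one\{U^u_t\ne\vec0\}\,dt>e^{-\beta(1-\delta)}\Big)\to0,\quad\text{as }\beta\to\infty .
$$
\end{theorem}

\section{Auxiliary notation and results}\label{sec:aux}

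\noindent\textbf{Extra notation}
\begin{itemize}
\item We work with the scaled pressures $V_t:=\beta U_t$ and write $\P_v$ when $V_0=v$. We allow any $v\in\R^\A$. The sets of lists defined above extend to real lists, and we use the same names for their scaled versions.
\item For $w\in\R^\A$, let $\overline w:=N^{-1}\sum_aw(a)$ and $\|w\|_p:=(\overline{|w|^p})^{1/p}$. On an $\eps$-expander, $\|Pw-\overline w\|_2\le\eps\|w\|_2$. Inequalities between vectors hold coordinatewise.
\item An event has \emph{overwhelming probability} if there are $\eps,c>0$ such that its probability is at least $1-e^{-cN}$ on every $\eps$-expander. Here $\eps$ and $c$ may depend on $h$ and on the parameters that have been fixed, but not on the graph or the initial list. By \eqref{eq:Nlarge}, we may always assume $N$ large, and finitely many such events hold together with overwhelming probability.
\item Let $\Pi^{a,o}$ be independent Poisson measures on $(0,\infty)\times\R$ with intensity $e^z\,dt\,dz$. We construct the process by letting $a$ express $o$ at time $t$ when $\Pi^{a,o}$ has an atom $(t,z)$ with $z\le oV_{t-}(a)$.
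\item $Y^\ell_t(a)$ is the number of atoms of $\Pi^{a,+}+\Pi^{a,-}$ in $(0,t]\times(-\infty,\ell]$. It is Poisson with mean $2te^\ell$. We put $C_t:=4+4te^{2h}$.
\item $Z^o_t(a)$ is the number of opinions $o$ expressed by $a$ up to time $t$. Let
$$
Z_t:=Z^+_t+Z^-_t,\qquad S_t:=Z^+_t-Z^-_t,\qquad I_t:=hPS_t,\qquad X_t:=h\overline{S_t}.
$$
Then $V_t(a)=V_0(a)+I_t(a)$ if $a$ has not yet spoken, and $V_t(a)=I_t(a)-I_\tau(a)$ if it last spoke at time $\tau$.
\end{itemize}

The first lemma adapts to graphs a counting argument used by \cite{LL}. Let $Q:=\sum_{k\ge0}2^{-k-1}P^k$, a doubly stochastic matrix.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[]
\item For every initial list, $Z_t\le2Q(1+Y^{2h}_t)$. In particular, the process does not explode.
\item There is $C=C(h)$ such that $\E_v\|V_t\|_2^2\le C$ for all $v$ and all $t\ge1$.
\item The process on $\mathbb Z^\A$ has a unique invariant probability measure.
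\end{enumerate}
\end{lemma}

\begin{proof}
An opinion expressed by $a$ when $|V_{t-}(a)|\le2h$ uses an atom counted by $Y^{2h}(a)$. Every other opinion of $a$, except possibly its first one, requires more than $2d$ opinions of its neighbors since $a$ last spoke. Hence $Z_t\le1+Y^{2h}_t+\frac12PZ_t$ before the explosion time. Iterating this inequality gives Part 1.

By the Markov property, it is enough to prove Part 2 for $t=1$. Suppose that $|V_1(a)|>h(PZ_1)(a)+y$ with $y>0$. Then $a$ has not spoken, and for one of the two signs $o$ we have $oV_t(a)>y$ throughout $[0,1]$. So $\Pi^{a,o}$ has no atom in $(0,1]\times(-\infty,y]$. The probability that this happens for some $o$ is at most $2\exp(-e^y)$. Since $\|PZ_1\|_2\le2\|1+Y_1^{2h}\|_2$, Part 2 follows.

By Part 2, there is a finite set of lists that contains $U^u_1$ with probability at least $1/2$ for every $u$. If the actors $1,\ldots,N$ express $+1$ in this order, the resulting list does not depend on the starting one. The probability of being at that list at time $2$ is therefore bounded below uniformly in $u$, and Doeblin's theorem gives Part 3.
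\end{proof}

The second lemma bounds the cost of changing the initial list.

\begin{lemma}\label{lem:change}
Let $v,v'\in\R^\A$.
\begin{enumerate}
\item If $\max_a|v(a)-v'(a)|\le b$, then every event $E$ determined by the opinions expressed in $[0,T]$ (their times, speakers and signs) satisfies
$$
\P_v(E)\ge e^{-5(e^b-1)N}\big(\P_{v'}(E)-\tfrac14\big).
$$
\item The laws of $V_{\log N}$ under $\P_v$ and $\P_{v'}$ are at total variation distance at most $1-\frac12e^{-N\|v-v'\|_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a given sequence of opinions, let $\lambda^{a,o}_t$ and $\tilde\lambda^{a,o}_t$ be the intensities computed from $v$ and from $v'$. Let $\tau_a$ and $o_a$ be the time and the sign of the first opinion of $a$, and let $\Delta:=v'-v$. The ratio $\tilde\lambda^{a,o}_t/\lambda^{a,o}_t$ equals $e^{o\Delta(a)}$ for $t\le\tau_a$ and equals $1$ afterwards. By the likelihood formula for point processes on $[0,T]$,
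\begin{align*}
\log\frac{d\P_{v'}}{d\P_v}&=\sum_a\Big[o_a\Delta(a)\one\{\tau_a\le T\}+\int_0^{\tau_a\wedge T}\sum_o(\lambda^{a,o}_t-\tilde\lambda^{a,o}_t)\,dt\Big]\\
&\le bN+(e^b-1)\sum_a\int_0^{\tau_a\wedge T}\sum_o\tilde\lambda^{a,o}_t\,dt .
\end{align*}
Under $\P_{v'}$, each integral in the last line has mean at most $1$. Their sum is thus at most $4N$ with probability at least $3/4$, which proves Part 1.

For Part 2, let $\mathbb Q$ be the law on $[0,\log N]$ of the sequence of opinions with intensities $\max(\lambda^{a,o}_t,\tilde\lambda^{a,o}_t)$. The argument of Lemma \ref{lem:count} shows that it does not explode. In the likelihood ratio of $\mathbb Q$ to $\P_v$ or to $\P_{v'}$, the integral terms are nonpositive. Hence both $\P_v$ and $\P_{v'}$ dominate $e^{-\sum_a|\Delta(a)|}\,\mathbb Q$. Under $\mathbb Q$ every actor speaks at rate at least $2$, so all of them speak before time $\log N$ with probability at least $1-1/N\ge1/2$. On this event the final list is the same whether we start from $v$ or from $v'$.
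\end{proof}

We shall use the following uniform law of large numbers.

\begin{lemma}\label{lem:lln}
Let $(f_t(a))_{0\le t\le T}$, $a\in\A$, be independent, nonnegative, nondecreasing processes with continuous means, such that $\E e^{f_T(a)}\le K$. For $\eta>0$ there are $c,C>0$, depending only on $K$ and $\eta$, such that
$$
\P\Big(\sup_{t\le T}\big|\overline{f_t}-\E\overline{f_t}\big|>\eta\Big)\le Ce^{-cN}.
$$
\end{lemma}

\begin{proof}
Choose at most $2+2K/\eta$ times, including $0$ and $T$, between which $\E\overline{f_t}$ increases by at most $\eta/2$. Apply Chernoff's bound with accuracy $\eta/2$ at each of them, and use monotonicity in between.
\end{proof}

The last lemma of this section says that almost all actors receive almost the same input. It is the only place where we use the spectral inequality.

\begin{lemma}\label{lem:input}
Fix $T,\eta>0$ and $\ell\ge2h$. With overwhelming probability there is a set $B\subset\A$ such that
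$$
\sum_{a\in B}\big(1+Z_T(a)+Y^\ell_T(a)\big)\le\eta N\qquad\text{and}\qquad\sup_{t\le T}|I_t(a)-X_t|\le\eta\ \text{ for all } a\notin B .
$$
\end{lemma}

\begin{proof}
Write $Y=Y^\ell_T$ and $J_K:=(Y-K)^++2Q(Y-K)^+$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:trunc}
1+Z_T+Y\le3(1+K)+J_K .
\end{equation}
We have $\overline{J_K}=3\overline{(Y-K)^+}$, and the $Y(a)$ are independent Poisson variables. So for any $\gamma>0$ there is $K$ such that $\overline{J_K}\le\gamma$ with overwhelming probability. Similarly, $\overline{Z_T}\le C_T$ with overwhelming probability. We work on these two events.

By \eqref{eq:trunc}, any vector $w$ with $0\le w\le Z_T$ is the sum of a nonnegative vector bounded by $3(1+K)$ and a nonnegative vector bounded by $J_K$. For small $\eps$, this gives
$$
\|Pw-\overline w\|_1\le3\eps(1+K)+2\gamma\le3\gamma .
$$
Fix a sign $o$ and $\theta>0$. For $j\ge0$, let $w_j$ count, actor by actor, the first $j\lceil\theta N\rceil$ opinions $o$ expressed in $[0,T]$, or all of them if there are fewer. There are at most $C_T/\theta+2$ distinct vectors $w_j$. Each $Z^o_t$ lies between two consecutive ones, whose means differ by at most $2\theta$. Since $P$ has nonnegative entries,
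$$
\sup_{t\le T}\big|PZ^o_t-\overline{Z^o_t}\big|\le2\theta+\max_j|Pw_j-\overline{w_j}| .
$$
The $\|\cdot\|_1$ norm of the right-hand side is at most $2\theta+3\gamma(C_T/\theta+2)$. We make it as small as we wish by choosing first $\theta$ and then $\gamma$.

Let $B$ be the set of actors with $\sup_{t\le T}|I_t(a)-X_t|>\eta$. We have shown that, for any fixed $\eta'>0$, $|B|\le\eta'N$ with overwhelming probability. To conclude, use \eqref{eq:trunc} again with $K'$ such that $\overline{J_{K'}}\le\eta/2$, and take $\eta'=\eta/(6(1+K'))$.
\end{proof}

\section{The limit equation}\label{sec:limit}

Let $(W_t)_{t\ge0}$ be the real process that jumps to $0$ at rate $2\cosh W_t$ and, between jumps, satisfies
\begin{equation}\label{eq:limit}
\frac{dW_t}{dt}=h\,s(t),\qquad s(t):=\E[2\sinh W_t].
\end{equation}
The jumps are produced by two Poisson measures, one for each opinion, as in Section \ref{sec:aux}. We call them resets. This is the limit equation of \cite{LL} with exponential rates. We use their well-posedness result (Theorem 2 and the a priori bounds of Section 3 in the arXiv version): if $W_0$ is bounded, there is a unique solution, and it is bounded by a constant on each bounded time interval. All initial laws below have compact support. We write $\nu_t$ for the law of $W_t$.

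\begin{theorem}\label{thm:limit}
\begin{enumerate}
\item[]
\item If $h\le1$, then $\E|W_t|\le t^{-1/2}$ for all $t>0$.
\item Let $h>1$ and $b\in(0,b_*]$. If $\nu_0\in\B_b$, then $\E\tanh W_t\ge b/2$ for all $t$. Moreover, $\nu_t\to g$ weakly as $t\to\infty$, uniformly over $\nu_0\in\B_b$.
\item If $h>1$, then for every initial law, $\nu_t$ converges weakly to $\delta_0$, to $g$ or to the reflection of $g$.
\end{enumerate}
\end{theorem}

We first check the properties of $g$ announced in Section \ref{sec:model}.

\begin{lemma}\label{lem:g}
Equation \eqref{eq:kappa} has no solution $\kappa$ if $h\le1$ and exactly one if $h>1$. In the latter case, $\int\tanh(y)g(y)dy>1-1/h$.
\end{lemma}

\begin{proof}
Substitute $z=\kappa\sinh y$. The left-hand side of \eqref{eq:kappa} becomes the mean of the density on $(0,\infty)$ proportional to $e^{-z}(\kappa^2+z^2)^{-1/2}$. For $\kappa'>\kappa$, the ratio of the density for $\kappa'$ to the density for $\kappa$ is strictly increasing in $z$. So the mean is strictly increasing in $\kappa$. It is continuous, tends to $0$ as $\kappa\to0$ and tends to $1$ as $\kappa\to\infty$. This proves the first claim. Integration by parts gives $\int(1-\tanh^2)g=\kappa\int\sinh\cdot\,g=1/h$, and $\tanh>\tanh^2$ on $(0,\infty)$.
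\end{proof}

Put
$$
r(t):=\E[2\cosh W_t],\qquad\Lambda(t):=\int_0^tr,\qquad x(t):=h\int_0^ts .
$$
The strengths of the two camps are
$$
p(t):=\E[2\sinh(W_t^+)],\qquad q(t):=\E[2\sinh(W_t^-)],
$$
so that $s=p-q$ and $|s|\le r$. If $f$ is continuous and piecewise $C^1$, then for almost every $t$,
\begin{equation}\label{eq:dynkin}
\frac d{dt}\E f(W_t)=hs(t)\,\E f'(W_t)+\E\big[2\cosh(W_t)\,(f(0)-f(W_t))\big].
\end{equation}

\begin{lemma}\label{lem:minority}
The following bounds hold uniformly over all initial laws.
\begin{enumerate}
\item $\Lambda(t)\le C_t$ for all $t$.
\item $\P(|W_t|>hC_1+y)\le2\exp(-e^y)$ for all $t\ge1$ and $y>0$.
\item $\min(p(t),q(t))\le Ce^{-2t}$ for all $t\ge1$, where $C=C(h)$.
\item If $h>1$ and $b\in(0,b_*]$, there is $T_1$ such that, for $t\ge T_1$, either $\E|\tanh W_t|<2b$, or one of $\nu_t$ and its reflection belongs to $\B_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
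Before each reset from outside $[-2h,2h]$, other than the first reset, $x$ has varied by more than $2h$ since the previous reset. The total variation of $x$ on $[0,t]$ is at most $h\Lambda(t)$. The mean number of resets therefore satisfies $\Lambda(t)\le1+2te^{2h}+\Lambda(t)/2$, which gives Part 1. Restarting the solution at time $t-1$, we see that $x$ varies by at most $hC_1$ on $[t-1,t]$. Part 2 then follows as in the proof of Part 2 of Lemma \ref{lem:count}.

Apply \eqref{eq:dynkin} to $f(y)=2\sinh(y^-)$, which is nonincreasing and vanishes at $0$. It gives $q'\le-2q$ almost everywhere on $\{s\ge0\}=\{q\le p\}$. By symmetry, $p'\le-2p$ almost everywhere on $\{p\le q\}$. Hence the absolutely continuous function $\min(p,q)$ satisfies
$$
\min(p,q)'\le-2\min(p,q)\quad\text{almost everywhere}.
$$
Its value at time $1$ is bounded by Part 2. This proves Part 3.

For Part 4, suppose that $\E|\tanh W_t|\ge2b$ and, say, $q(t)\le p(t)$. Then $\E\tanh W_t\ge2b-q(t)$ and $\P(W_t<-b/16)\le8q(t)/b$. We conclude by Part 3.
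\end{proof}

\begin{lemma}\label{lem:basin}
Let $h>1$ and $b\in(0,b_*]$. If $\nu_0\in\B_b$, then $m_t:=\E\tanh W_t\ge b/2$ for all $t$. Moreover, $s(t)\ge b/2$ for all $t$ beyond a time that depends only on $h$ and $b$.
\end{lemma}

\begin{proof}
Let $D(t):=h\int_0^ts^-$ be the total descent of $x$. Let $t_1$ be the first time at which $D=b/8$ or $m_t=b/2$. Let $\Omega_t$ be the event that $W_0<-b/16$ and there is no reset in $[0,t]$. Outside $\Omega_t$ we have $W_t\ge-b/16-D(t)$. So for $t\le t_1$,
$$
q(t)\le2\sinh(3b/16)+\E[2\cosh W_t;\Omega_t],\qquad p(t)\ge2m_t\ge b\ge2\sinh(3b/16).
$$
It follows that $s^-(t)\le\E[2\cosh W_t;\Omega_t]=-\frac d{dt}\P(\Omega_t)$. Therefore $D(t)\le h\P(\Omega_0)\le b/16$ on $[0,t_1]$.

On the same interval, $\E\tanh(W_t^-)\le b/8+b/16$, and so $\E\tanh^2W_t\le m_t+3b/8$. Equation \eqref{eq:dynkin} with $f=\tanh$ reads
$$
m'_t=s(t)\big(h-1-h\,\E\tanh^2W_t\big).
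$$
When $m_t\le b$, the last factor lies in $[0,h]$, because $11b/8\le1-1/h$. Thus $m_t'\ge-D'(t)$ whenever $m_t\le b$, and $m_t\ge b-D(t)\ge15b/16$ on $[0,t_1]$.

These two bounds show that $t_1=\infty$. In particular $p\ge b$ at all times. Part 3 of Lemma \ref{lem:minority} then gives $q\le b/2$ for large $t$.
\end{proof}

We can now prove Theorem \ref{thm:limit}.

\begin{proof}
For Part 1, use \eqref{eq:dynkin} with $f(y)=|y|$ and the inequality $y\cosh y-\sinh y\ge y^3/3$ for $y\ge0$:
$$
\frac d{dt}\E|W_t|\le\E\big[2\sinh|W_t|-2|W_t|\cosh W_t\big]\le-\frac23(\E|W_t|)^3 .
$$
Integrating gives the claim. Part 3 follows from Part 2 and Part 4 of Lemma \ref{lem:minority}, since $\nu_t\to\delta_0$ if $\E|\tanh W_t|\to0$. It remains to prove the convergence in Part 2.

\smallskip
\emph{Step 1: solutions defined for all real times.} Take any sequence of solutions $\nu^k$ starting in $\B_b$ and any times $t_k\to\infty$. It is enough to show that a subsequence of $\nu^k_{t_k}$ converges weakly to $g$.

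By \eqref{eq:dynkin} and Part 2 of Lemma \ref{lem:minority}, the corresponding functions $s_k$ and $r_k$ are uniformly bounded and uniformly Lipschitz on $[1,\infty)$. Along a subsequence, $s_k(t_k+\cdot)$ and $r_k(t_k+\cdot)$ converge locally uniformly on $\R$. In the rest of this proof, $s$ and $r$ denote the limits and $x(t):=h\int_0^ts$. By Lemma \ref{lem:basin}, $b/2\le s\le C$ and $2\le r\le C$. For $\tau\le t$ put
$$
\Gamma(\tau,t):=\exp\Big(-\int_\tau^t2\cosh\big(x(t')-x(\tau)\big)\,dt'\Big).
$$
Decompose $\nu^k_{t_k+t}$ according to the time of the last reset. The probability of having no reset during a time $n$ is at most $e^{-2n}$. Hence $\nu^k_{t_k+t}$ converges weakly to a law $\rho_t$ given by
\begin{equation}\label{eq:lastreset}
\int f\,d\rho_t=\int_{-\infty}^tf\big(x(t)-x(\tau)\big)\,r(\tau)\,\Gamma(\tau,t)\,d\tau .
\end{equation}
This law has a density on $(0,\infty)$, namely
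$$
\rho_t(y)=\frac{r(\tau)}{hs(\tau)}\,\Gamma(\tau,t),\qquad\text{where }y=x(t)-x(\tau).
$$
Using $x(t')-x(\tau)$ as the variable of integration in $\Gamma$, we get a constant $C$ such that, for all $t$ and $y$,
\begin{equation}\label{eq:rhobounds}
C^{-1}e^{-C\sinh y}\le\rho_t(y)\le Ce^{-\sinh(y)/C}.
\end{equation}
The uniform tail bound also gives $s(t)=\int2\sinh(y)\rho_t(y)dy$ and $r(t)=\int2\cosh(y)\rho_t(y)dy$.

\smallskip
\emph{Step 2: a Lyapunov function.} Define
$$
\F(t):=\int_0^\infty\rho_t\log\rho_t\,dy+\frac1h\log s(t).
$$
It is bounded, by \eqref{eq:rhobounds}. Write the entropy and $s(t)$ as integrals in $\tau$, using \eqref{eq:lastreset}. We have $\partial_t\Gamma=-2\cosh(y)\Gamma$ and $\Gamma(t,t)=1$, and \eqref{eq:rhobounds} justifies differentiation under the integral sign. We obtain
\begin{align*}
\frac d{dt}\int\rho_t\log\rho_t\,dy&=r\log\frac r{hs}-r-\int2\cosh(y)\,\rho_t\log\rho_t\,dy,\\
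s'&=hsr-\int4\sinh(y)\cosh(y)\,\rho_t\,dy .
\end{align*}
Therefore
$$
\F'(t)=-\int2\cosh(y)\,\rho_t\log\frac{\rho_t}{\hat\rho_t}\,dy,\qquad\text{where }\ \hat\rho_t(y):=\frac{r(t)}{hs(t)}\exp\Big(-\frac{2\sinh y}{hs(t)}\Big).
$$
The functions $2\cosh(y)\rho_t(y)$ and $2\cosh(y)\hat\rho_t(y)$ have the same integral $r(t)$. Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\F'(t)\le-\frac{e(t)^2}{2r(t)},\qquad\text{where }\ e(t):=\int2\cosh(y)\,|\rho_t-\hat\rho_t|\,dy .
\end{equation}

\smallskip
\emph{Step 3: identification.} Suppose that $e(\tau_j)\to0$ along some sequence of times. Pass to a subsequence along which $s(\tau_j)\to s_\infty$ and $r(\tau_j)$ converges. Then $\rho_{\tau_j}$ converges in $L^1(\cosh(y)dy)$ to a probability density proportional to $e^{-\kappa\sinh y}$, with $\kappa=2/(hs_\infty)$. The integral of $2\sinh$ against this density is $s_\infty$, which is exactly \eqref{eq:kappa}. By Lemma \ref{lem:g}, the limit is $g$. By \eqref{eq:rhobounds} and dominated convergence, $\F(\tau_j)$ tends along the subsequence to a number $\F_*$ that depends only on $g$.

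Since $\F$ is bounded, \eqref{eq:pinsker} provides one such sequence tending to $-\infty$ and another tending to $+\infty$. The monotone function $\F$ thus has the limit $\F_*$ at both ends, so it is constant. Then $e(t)=0$ for almost every $t$, and $\rho_t=g$ at these times by the previous paragraph. By \eqref{eq:lastreset}, $\rho_t$ is weakly continuous in $t$. So $\rho_0=g$, as required.
\end{proof}

\section{Comparison with the limit equation}\label{sec:comparison}

Given an initial list, solve \eqref{eq:limit} with $\nu_0$ equal to the empirical law of $V_0$. Let $W_t(a)$ start from $V_0(a)$, move with the deterministic velocity $hs(t)$, and express opinions and reset according to the measures $\Pi^{a,o}$. These processes are independent, and the average over $a$ of their laws is $\nu_t$. Define $\tilde Z$ and $\tilde S$ for them as we defined $Z$ and $S$. Then $h\E\overline{\tilde S_t}=x(t)$.

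This is the coupling of \cite{Szn}, used on the complete graph by \cite{LL}. We need exponential bounds that are uniform over all initial lists, although the rates are unbounded. We obtain them by running Gronwall's argument in the clock $\Lambda$, which is bounded uniformly by Lemma \ref{lem:minority}.

\begin{proposition}\label{prop:comparison}
Fix $T,\eta>0$.
\begin{enumerate}
\item With overwhelming probability, $\sup_{t\le T}|V_t(a)-W_t(a)|\le\eta$ for all but at most $\eta N$ actors.
\item For any fixed bounded Lipschitz function $f$, with overwhelming probability
$$
\sup_{t\le T}\Big|\overline{f(V_t)}-\int f\,d\nu_t\Big|\le\eta .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ell:=hC_T+1$, $K:=2+4Te^\ell$ and $M:=40hK$. Choose $\gamma>0$ such that $4\gamma e^{MC_T}\le\min(1,\eta,h\eta)$, and let
$$
\xi(t):=\gamma e^{M\Lambda(t)}.
$$
After its first reset, $|W_t(a)|\le hC_T$ on $[0,T]$. Hence $\tilde Z_T\le1+Y^\ell_T$.

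Let $\zeta_a$ be the first time $t$ at which, for some $o$, the measure $\Pi^{a,o}$ has an atom $(t,z)$ with $|z-oW_{t-}(a)|\le4\xi(t)$. For $t\le T$, such atoms occur at rate
$$
2\cosh(W_t(a))\cdot2\sinh(4\xi(t))\le10\,\xi(t)\cdot2\cosh(W_t(a)).
$$
Let $Y'(a)$ be the number of atoms of $\Pi^{a,+}+\Pi^{a,-}$ in $(\zeta_a,\zeta_a+T]\times(-\infty,\ell]$, and put
$$
\Delta_t(a):=2(1+Y'(a))\,\one\{\zeta_a\le t\}.
$$
The processes $\Delta(a)$ are independent. By the strong Markov property, $Y'(a)$ is Poisson with mean $2Te^\ell$ given the past at time $\zeta_a$. So for $t\le T$,
$$
h\,\E\overline{\Delta_t}\le10hK\int_0^t\xi\,d\Lambda\le\xi(t)/4 .
$$
Apply Lemma \ref{lem:lln} to $\Delta$, $\tilde Z^+$ and $\tilde Z^-$, and apply Lemma \ref{lem:input}. With overwhelming probability, for all $t\le T$,
\begin{equation}\label{eq:good}
h\overline{\Delta_t}\le\frac{\xi(t)}4+\frac\gamma8,\qquad\big|h\overline{\tilde S_t}-x(t)\big|\le\frac\gamma8,\qquad\frac hN\sum_{a\in B}\big(Z_T(a)+\tilde Z_T(a)\big)\le\frac\gamma8,
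\end{equation}
where $|B|\le\gamma N$ and $\sup_{t\le T}|I_t(a)-X_t|\le\gamma$ for $a\notin B$. The rest of the proof of Part 1 is deterministic.

Let $\sigma:=\inf\{t:|X_t-x(t)|>\xi(t)\}$ and take $a\notin B$. For $t<\sigma$ with $t\le T$, we have $|I_t(a)-x(t)|\le2\xi(t)$. As long as the two versions of $a$ have expressed the same opinions at the same times, it follows that
\begin{equation}\label{eq:close}
|V_t(a)-W_t(a)|\le4\xi(t).
\end{equation}
Whether an atom at time $t$ is used depends only on left limits. So on $[0,\sigma\wedge T]$ the two versions cannot disagree before $\zeta_a$.

Once $a$ has spoken, $|V_{t-}(a)|\le hC_T+4\xi(T)\le\ell$ for $t\le\sigma\wedge T$, and the same bound holds for $W(a)$ after its first reset. In each version, then, all the opinions of $a$ in $[\zeta_a,\sigma\wedge T]$ except the first use atoms counted by $Y'(a)$. Thus $|S_t(a)-\tilde S_t(a)|\le\Delta_t(a)$ for $t\le\sigma\wedge T$. Together with \eqref{eq:good}, this gives
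$$
|X_t-x(t)|\le\frac{\xi(t)}4+\frac{3\gamma}8<\xi(t)\qquad\text{for all }t\le\sigma\wedge T .
$$
By right continuity, $\sigma>T$. So \eqref{eq:close} holds on $[0,T]$ for every $a\notin B$ with $\zeta_a>T$. The proportion of the remaining actors is at most $\gamma+\overline{\Delta_T}/2\le\eta$. This proves Part 1.

By Part 1, it suffices to prove Part 2 with $W_t$ in place of $V_t$. The process $f(W_t(a))-f(W_0(a))$ is the difference of its increasing and decreasing variations. Each of them has a continuous mean and is at most $hC_T\operatorname{Lip}(f)+2\|f\|_\infty(1+Y^\ell_T(a))$. Lemma \ref{lem:lln} applies to both.
\end{proof}

\section{Proof of Theorems \ref{thm:phase} and \ref{thm:fast}}\label{sec:proof12}

We begin with Parts 1 and 2 of Theorem \ref{thm:fast}. Their proof is valid for real initial lists.

\begin{proof}
For Part 1, we may decrease $\delta$ so that every list in $\C^+_\delta$ is $b$-biased. The distribution function of $g$ is continuous. Hence there are $\eta>0$ and finitely many bounded Lipschitz functions $f_j$ such that a list $v$ belongs to $\C^+_\delta$ whenever $|\overline{f_j(v)}-\int f_j\,dg|\le2\eta$ for all $j$. By Theorem \ref{thm:limit}, there is $T\ge1$ such that $|\int f_j\,d\nu_t-\int f_j\,dg|\le\eta$ for all $j$, all $t\ge T$ and all $\nu_0\in\B_b$.

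Apply Proposition \ref{prop:comparison} on $[0,2T]$ to $\tanh$ and to the $f_j$. From any $b$-biased list, with probability at least $1-e^{-c'N}$, the mean intention is at least $b/4$ on $[0,2T]$ and the process is in $\C^+_\delta$ on $[T,2T]$. In particular, the list at time $T$ is $b$-biased again. We restart at the times $T,2T,\ldots$ and take a union bound over $\lceil e^{c'N/2}\rceil$ restarts. This proves Part 1.

For Part 2, apply Part 4 of Lemma \ref{lem:minority} with $b'=\min(\delta/4,b_*)$. If $\E|\tanh W_{T_1}|<2b'$, Proposition \ref{prop:comparison} shows that $U_{T_1}\in\neu_\delta$ with overwhelming probability. Otherwise $\nu_{T_1}$ or its reflection is in $\B_{b'}$. Then Theorem \ref{thm:limit} and Proposition \ref{prop:comparison} show that, with overwhelming probability, the process is in $\C_\delta$ at a later time that depends only on $h$ and $\delta$.
\end{proof}

The next proposition covers the initial lists for which the limit equation does not choose a side.

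\begin{proposition}\label{prop:push}
Let $h>1$. There is $C=C(h)$ with the following property. For any $\delta,\theta>0$ and any sufficiently large $T$, there is $\eps>0$ such that, on every $\eps$-expander and for every list $u$,
$$
\P(U^u_T\in\C_\delta)\ge e^{-\theta N}\qquad\text{and}\qquad\P(U^u_T\in\C^-_\delta)\ge e^{-CN}.
$$
\end{proposition}

\begin{proof}
Let $v$ and $v'$ be scaled lists with $\max_a|v(a)-v'(a)|\le b_1$, and suppose that $ov'$ is $b$-biased for some sign $o$. Consider the event that the opinions expressed in $[0,T']$ lead from $v'$ to $\C^o_{\delta/2}$ and that at most $\delta N/2$ actors remain silent. The mean number of silent actors is at most $Ne^{-2T'}$. By Part 1 of Theorem \ref{thm:fast}, the event has $\P_{v'}$-probability at least $1/2$ if $T'$ is large and $\eps$ is small. On this event, the same opinions lead from $v$ to $\C^o_\delta$, since only the silent actors end with different pressures. Lemma \ref{lem:change} gives
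\begin{equation}\label{eq:push}
\P_v(V_{T'}\in\C^o_\delta)\ge\tfrac14e^{-5(e^{b_1}-1)N}.
\end{equation}

For the first bound, choose $b\in(0,b_*]$ with $5(e^{3b}-1)\le\theta/2$. Use Part 3 of Lemma \ref{lem:minority}, and apply Proposition \ref{prop:comparison} to a Lipschitz function lying between the indicators of $(-\infty,-b]$ and $(-\infty,-b/2]$, or to its reflection. We find a time $T_1$ and a sign $o$ such that, with probability at least $1/2$, at most $bN/(16h)$ actors have $oV_{T_1}(a)<-b$. Here $T_1$ does not depend on $u$. On this event put $v=V_{T_1}$ and $v'=v+3bo$. Then $ov'$ is $b$-biased, and we apply \eqref{eq:push} with $T'=T-T_1$.

For the second bound, Part 2 of Lemma \ref{lem:count} gives $y_0=y_0(h)$ such that, with probability at least $1/2$, at most $\delta_*N$ actors have $V_1(a)>y_0$. Put $v=V_1$ and $v'=v-y_0-2b_*$. Then $-v'$ is $b_*$-biased, and we apply \eqref{eq:push} with $T'=T-1$.
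\end{proof}

Proposition \ref{prop:push} with $\theta=\delta/2$ and the Markov property give $\E[R^u(\C_\delta)]\le Te^{\delta N/2}$. This proves Part 3 of Theorem \ref{thm:fast}. We now prove Theorem \ref{thm:phase}.

\begin{proof}
Let $h\le1$ and $T=4/\delta^2$. By Theorem \ref{thm:limit} and Proposition \ref{prop:comparison}, $U^u_T\in\neu_\delta$ with overwhelming probability. The Markov property at time $t-T$ extends this to all $t\ge T$. Integrating in $u$ against $\mu$ completes Part 1.

Let $h>1$. We may assume $\delta\le\delta_*$. Take $c$ from Part 1 of Theorem \ref{thm:fast} with $b=b_*$. Apply Proposition \ref{prop:push} with $\theta=c/2$ and a time $T$ large enough for both results. From $\C_\delta$, the process is outside $\C_\delta$ at time $T$ with probability at most $e^{-cN}$. From any list, it is outside with probability at most $1-e^{-cN/2}$. By invariance,
$$
1-\mu(\C_\delta)\le e^{-cN}+(1-e^{-cN/2})(1-\mu(\C_\delta)).
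$$
Hence $1-\mu(\C_\delta)\le e^{-cN/2}$. Since $\mu$ is unique, it is symmetric under $u\mapsto-u$. Part 2 follows.
\end{proof}

\section{Proof of Theorem \ref{thm:meta}}\label{sec:proof3}

Let $\K:=\C^+_{\delta_*}$. Let $c_0$ and $T_0$ be the constants of Part 1 of Theorem \ref{thm:fast} for $b=b_*$ and $\delta=\delta_*$. They depend only on $h$. Put
$$
\theta:=c_0/10,\qquad t_N:=e^{3\theta N}.
$$
We first show that a consensus forgets its initial list long before it is reversed.

\begin{lemma}\label{lem:memory}
If $\eps$ is small enough, then for all $u,u'\in\K$ the laws of $U^u_{t_N}$ and $U^{u'}_{t_N}$ are at total variation distance at most $3e^{-c_0N}$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and start from a list in $\K$. We use the transport distance with cost $|y-y'|\wedge1$, which metrizes weak convergence on $\R$.

The reset rate of $W(a)$ is always at least $2$. So two copies with the same velocity and different starting points can be made to reset together at rate $2$. The law of $W_T(a)$ is therefore within $e^{-2T}$ of $\nu_T$ in total variation. By Theorem \ref{thm:limit}, we can choose $T\ge\max(T_0,1)$ such that each of these laws is within transport distance $\eta$ of $g$.

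The $W_T(a)$ are independent. By Part 1 of Proposition \ref{prop:comparison}, we can thus couple $V_T$ with a vector $\Xi$ of independent variables of law $g$, so that $\E\,\overline{|V_T-\Xi|\wedge1}\le4\eta$. Do this for both $u$ and $u'$, with the same $\Xi$, and call the resulting lists $V_T$ and $V'_T$. Part 2 of Lemma \ref{lem:count} and the Cauchy--Schwarz inequality give
$$
\E\|V_T-V'_T\|_1\le C\sqrt\eta,\qquad C=C(h).
$$
With probability at least $1/2$, this distance is at most $2C\sqrt\eta$. By Part 2 of Lemma \ref{lem:change}, the two processes can then be coupled so that they agree at time $T_2:=T+\log N$ with total probability at least $\frac14e^{-2C\sqrt\eta N}$. For small $\eta$, this is at least $e^{-\theta N}$.

Now observe the two processes at multiples of $T_2$ and use a maximal coupling at each step, for $k=\lceil e^{2\theta N}\rceil$ steps. We have $kT_2\le t_N\le e^{c_0N}$. By Theorem \ref{thm:fast}, both chains remain in $\K$ except with probability $2e^{-c_0N}$. The probability that they have not met is at most $(1-e^{-\theta N})^k+2e^{-c_0N}\le3e^{-c_0N}$.
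\end{proof}

We now prove Theorem \ref{thm:meta}. The passage from loss of memory to an exponential law follows the classical scheme of \cite{CGOV} and \cite{BOV}; see also \cite{LM}.

\begin{proof}
For any list $w$, let $F_w(t):=\P(R^w(\C^-_\delta)>t)$. Fix $u\in\C^+_\delta\subset\K$ and write $F=F_u$. The mean intention is negative on $\C^-_\delta$. So Theorem \ref{thm:fast} gives
\begin{equation}\label{eq:survive}
F_w(e^{c_0N})\ge1-e^{-c_0N}\qquad\text{for all }w\in\K .
\end{equation}
This proves the lower bound on $\E[R]$. Proposition \ref{prop:push} and the Markov property give $\E[R]\le Te^{CN}$, which proves the upper bound.

Put $\alpha:=4e^{-c_0N}$. By \eqref{eq:survive}, Lemma \ref{lem:memory} and the Markov property at time $t_N$,
\begin{equation}\label{eq:same}
|F_w(t)-F(t)|\le\alpha\qquad\text{for all }w\in\K\text{ and }t\ge0 .
\end{equation}
We claim also that
\begin{equation}\label{eq:inK}
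\P\big(R^w(\C^-_\delta)>t,\ U^w_t\notin\K\big)\le\alpha\qquad\text{for every list }w\text{ and }t\ge t_N .
\end{equation}
By the Markov property, we may take $t=t_N$. By Proposition \ref{prop:push}, the process hits $\C_\delta$ before $t_N/2$, except with probability at most $(1-e^{-\theta N})^{\lfloor t_N/(2T)\rfloor}\le e^{-c_0N}$. If it hits $\C^-_\delta$, the event in \eqref{eq:inK} fails. If it hits $\C^+_\delta$, Theorem \ref{thm:fast} shows that it is in $\K$ at time $t_N$, except with probability $e^{-c_0N}$. This proves the claim.

Combining \eqref{eq:same} and \eqref{eq:inK}, we get
\begin{equation}\label{eq:factor}
|F_w(t+t')-F_w(t)F(t')|\le2\alpha\qquad\text{for every list }w,\ t\ge t_N\text{ and }t'\ge0 .
\end{equation}
Let $\gamma:=\sqrt\alpha$. The function $F$ is continuous and decreases from $1$ to $0$, so there is $\tau$ with $F(\tau)=1-\gamma$. By \eqref{eq:survive}, $\tau\ge t_N$. Then \eqref{eq:factor} gives
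$$
|F((k+1)\tau)-(1-\gamma)F(k\tau)|\le2\gamma^2,\qquad\text{and hence}\qquad|F(k\tau)-(1-\gamma)^k|\le2\gamma
$$
for all $k\ge0$. Put $M:=\tau/\gamma$. Since $F$ is monotone,
\begin{equation}\label{eq:exp}
\sup_{t\ge0}|F(Mt)-e^{-t}|\le5\gamma .
\end{equation}

It remains to compare $M$ with $\E[R]$. By \eqref{eq:factor} and \eqref{eq:exp}, $F_w(2M)\le F(M)+2\alpha\le1/2$ for every list $w$. So $F(2kM)\le2^{-k}$ for all $k$. Together with \eqref{eq:exp}, this yields
$$
\Big|\frac{\E[R]}M-1\Big|\le\int_0^\infty|F(Mt)-e^{-t}|\,dt\le C'\gamma\log(1/\gamma)
$$
for an absolute constant $C'$. We may therefore replace $M$ by $\E[R]$ in \eqref{eq:exp}, at the cost of an error of order $\gamma\log(1/\gamma)$. The theorem follows with $c=c_0/3$.
\end{proof}

\section{Proof of Theorem \ref{thm:any}}\label{sec:proof4}

The proof is a discrete version of the argument behind Part 3 of Lemma \ref{lem:minority}. Write $|u|_\infty:=\max_a|u(a)|$. The process does not explode, by the proof of Part 1 of Lemma \ref{lem:count} with $d$ equal to the maximal degree.

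\begin{proof}
As $\beta\to\infty$, any fixed number of steps of the jump chain converges in law to the \emph{greedy chain}. This chain chooses uniformly among the pairs $(a,o)$ that maximize $ou(a)$. Outside the null list, the total jump rate is at least $e^\beta$. It is therefore enough to show that the greedy chain reaches $\C$ almost surely.

Let $\varphi>0$ be the Perron eigenvector of the adjacency matrix, with eigenvalue $\lambda_1$. A greedy move by $a$ changes $\sum_{a'}\varphi(a')|u(a')|$ by at most $\varphi(a)(\lambda_1-|u|_\infty)$. This sum can increase only from the finite set $\{|u|_\infty<\lambda_1\}$, so it stays bounded. The chain thus lives on a finite set. Almost surely, it enters a closed irreducible class $\mathcal R$ and visits all its elements. We show that $\mathcal R$ meets $\C$.

Let $k$ be the minimum of $|\cdot|_\infty$ on $\mathcal R$. If $k=0$, one step from the null list reaches $\C$. Suppose $k\ge1$. Start from a list of $\mathcal R$ with $|u|_\infty=k$, and make greedy moves with opinion $+1$ for as long as there is one. During these moves all pressures remain at least $-k$.

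If this procedure stops, the maximal modulus is attained only by negative pressures. It is then at most $k$, and it equals $k$ by minimality. So all pressures are strictly less than $k$. Opinions $-1$ preserve this property, while $|u|_\infty\ge k$ throughout $\mathcal R$. Hence every later greedy move has opinion $-1$.

In both cases, $\mathcal R$ contains an infinite greedy path along which a single opinion $o$ is expressed. The pressures are bounded, so the neighbors of an actor who speaks infinitely often also speak infinitely often. Since $G$ is connected, every actor speaks. Once they all have, every pressure is null or has sign $o$, and the neighbors of the last speaker have non-null pressure. This list is in $\C$.
\end{proof}

\section{Discussion}

Consensus in the Galves--Laxa model needs neither a diverging polarization nor a network in which everybody listens to everybody. On a good expander it is a collective phenomenon, governed by the single number $\beta d$. The threshold $\beta d=1$ is the one observed numerically by \cite{LL} on the complete graph.

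Theorem \ref{thm:fast} also bears on the question that motivated the model, the effect of a short campaign. Let $h>1$, and suppose that a campaign delivers $k$ favorable messages to every actor at once, adding $\beta k$ to every scaled pressure. If the network is neutral enough, any fixed positive value of $k/d$ makes the list biased, and so decides the outcome in bounded time. Against an established contrary consensus, a campaign with $\beta k\le b_*/16$ is forgotten, while one with $\beta k$ larger than a constant depending on $h$ reverses the consensus in bounded time. In each case the number of messages per actor is proportional to the number of contacts and does not depend on the size of the population.

Several questions remain open. We locate the threshold only in the limit of strong expansion: the required $\eps$ depends on $h$, and we do not identify a critical value for a given degree. From a neutral list with no bias, we bound the time to consensus only by $e^{\delta N}$, although we expect it to be of order $\log N$. Finally, at fixed $\beta$ our method does not apply to lattices.

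\end{document}
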